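\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\bs}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\U}{{\mathcal U}}

\begin{document}

\title[Compactness of disjointness preserving operators]{Compactness of disjointness preserving operators from $C^p$ into $C^q$ for all $p$ and $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
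Let $X$ and $Y$ be open subsets of Banach spaces $G$ and $H$. We determine the compact and the weakly compact disjointness preserving operators from $C^p(X,E)$ into $C^q(Y,F)$ for all $0\le p,q\le\infty$. Leung and Wang did this for $1\le p\le q$, assuming that $G$ carries a smooth bump function. We show that this assumption can be replaced by the bounded approximation property, that it can be omitted if $p\le1$, and that it cannot be omitted for any $p\ge2$.
\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification.} 46E40, 46E50, 47B33, 47B38, 46B28.}
\thanks{{\em Key words and phrases.} Separating operators, support map, weak compactness, approximation property.}
\maketitle

Let $X$ and $Y$ be nonempty open subsets of real Banach spaces $G$ and $H$, and let $E$ and $F$ be real Banach spaces. Two functions on the same set are {\em disjoint} if there is no point at which both are nonzero. A linear map $T:C^p(X,E)\to C^q(Y,F)$ is {\em disjointness preserving}, or {\em separating}, if $Tf$ and $Tg$ are disjoint whenever $f$ and $g$ are. It is {\em (weakly) compact} if the image of some neighborhood of $0$ is relatively (weakly) compact. On spaces of continuous functions such operators are described in \cite{K,LinW,JL}; see \cite{KO} for a recent extension to $C(K)$-modules. Homomorphisms between algebras of differentiable functions are treated in \cite{GG,GL}.

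The work closest to ours is that of Leung and Wang \cite{LW}. They assume that $p\ge1$, that $G$ has a $C^p$ bump function with bounded derivatives, and that the functions $Tf$ have no common zero. They represent a continuous separating operator as a sum of terms $\Phi_k(y)D^kf(h(y))$, where $h$ is the {\em support map}. For $p\le q$ they characterize compactness and weak compactness, showing in particular that $h$ must be locally constant \cite[Theorems 26 and 27]{LW}. For $p>q$ they obtain necessary conditions when $G=\R^n$, and a partial converse under a further assumption \cite[\S7]{LW}.

In this paper we give necessary and sufficient conditions for all $0\le p,q\le\infty$ (Theorem \ref{main}). The space $G$ may be infinite dimensional, and common zeros are allowed. One rule governs the support map in all cases: it must be locally constant wherever $\Phi_k\neq0$ for some $k$ with $k+q\ge p$. Since $h$ need not be differentiable, the smoothness conditions are placed on explicit combinations of $h$ and the $\Phi_k$, the {\em moments}, and finitely many moments suffice. Weak compactness involves one more condition, which is vacuous in the setting of \cite[Theorem 27]{LW}. Our conditions are sufficient for every $G$. They are necessary if $p\le1$, or $G$ has the bounded approximation property, or $G$ has a bump function as in \cite{LW}. This covers $c_0$, $\ell^1$ and $C[0,1]$, for example. For each $p\ge2$ necessity fails for some $G$ (Theorem \ref{counter}). We do not know whether the approximation property alone is enough.

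The paper is arranged as follows. In \S1 we show, without relying on bump functions, that a separating functional depends only on a Taylor polynomial. In \S2 we attach an integer to the support map and prove that differentiation raises it by exactly one (Theorem \ref{kappa}). This identity is the source of all the degeneracy results below. In \S3 smoothness is transferred from polynomials to arbitrary functions. The characterization is proved in \S4, and \S5 discusses differentiability of the support map. The last section shows what survives, and what fails, when nothing is assumed about $G$.

\section{Localization}

As in \cite{LW}, let $\N_p$ be the set of integers $k$ with $0\le k\le p$, and let $\cS^k(G,E)$ be the space of bounded symmetric $k$-linear maps. The topology of $C^p(X,E)$ is given by the seminorms
\[ \rho_{L,k}(f)=\max_{x\in L}\max_{j\le k}\|D^jf(x)\|,\qquad L\subseteq X\text{ compact},\ k\in\N_p.\]
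Polynomials are always continuous, and $\tau^k_af$ is the Taylor polynomial of $f$ of order $k$ at $a$. We put $\rho_{L,-1}=0$ and $\tau_a^{-1}=0$. We identify $S\in\cS^k(G,E)$ with the polynomial $x\mapsto Sx^k$, and write $S_a(x)=S(x-a)^k$. ``Near'' means ``on a neighborhood of''.

If $f$ and $g$ are disjoint $C^p$ functions, then at each point one of them has all its derivatives of orders in $\N_p$ equal to $0$. Indeed, suppose that $D^jf$ and $D^kg$ have no zero on a ball. Then $f\ne0$ on a smaller ball, and there $g=0$, a contradiction.

A function $\psi(x_1^*,\dots,x_r^*)$ with $x_i^*\in G^*$ and $\psi\in C^\infty(\R^r)$ is called {\em cylindrical}. If $L$ is compact and $B$ is an open neighborhood of $a$, there is a cylindrical $\vp:G\to[0,1]$ which is $1$ near $a$ and $0$ near $L\bs B$.

We call $G$ {\em $p$-admissible} if at least one of the following holds.
\begin{itemize}
\item $p\le1$.
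\item $G$ has the bounded approximation property.
\item There is $\vp\in C^p(G)$, with $D^k\vp$ bounded for each $k\in\N_p$, which is $1$ near $0$ and vanishes off the unit ball.
\end{itemize}
The second condition provides, for each compact $L$, a bounded sequence of finite rank operators $P_i$ such that $Q_i=I-P_i$ satisfies $\|Q_ix\|\le1/i$ on $L$. We need the following Weierstrass theorem; see \cite{Ll} for related results.

\begin{lem}\label{dense}
Suppose that $G$ has the bounded approximation property. If $k<\infty$, $f\in C^k(X,E)$, $L\subseteq X$ is compact and $\ep>0$, then $\rho_{L,k}(f-R)<\ep$ for some polynomial $R$.
\end{lem}

\begin{proof}
For large $i$, the function $f\circ P_i$ is defined near $L$. It is a $\rho_{L,k}$-limit of polynomials, by the Weierstrass theorem on the finite dimensional space $P_iG$. Since $f\circ P_i\to f$ uniformly on $L$, the case $k=0$ follows.

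Assume the result for $k-1$ and all range spaces. Choose a polynomial $A:G\to\cL(G,E)$ with $\rho_{L,k-1}(Df-A)<\ep$, and define polynomials
\[ R_i(x)=\int_0^1A(P_ix+tQ_ix)Q_ix\,dt.\]
They tend to $0$ uniformly on $L$. Let $1\le j\le k$ and write $w_t=P_iw+tQ_iw$. As $i\to\infty$, uniformly for $x\in L$ and $\|w\|\le1$,
\begin{align*}
D^jR_i(x)w^j&=j\int_0^1\bigl(D^{j-1}A(x)w_t^{j-1}\bigr)Q_iw\,dt+o(1),\\
D^j(f-f\circ P_i)(x)w^j&=D^jf(x)w^j-D^jf(x)(P_iw)^j+o(1)\\
&=j\int_0^1D^jf(x)(w_t^{j-1},Q_iw)\,dt+o(1).
\end{align*}
By polarization, $\limsup_i\rho_{L,k}(f-f\circ P_i-R_i)\le C\ep$, where $C$ depends only on $k$ and $\sup_i\|P_i\|$.
\end{proof}

Admissibility will be used only through the next proposition.

\begin{prop}\label{loc}
Let $G$ be $p$-admissible, $k\in\N_p$, $a\in X$, and let $f\in C^p(X,E)$ satisfy $\tau_a^{k-1}f=0$. For each compact $L\subseteq X$ and $\ep>0$ there is $g\in C^p(X,E)$ such that $g=f$ near $a$, $g=0$ near $L\bs B(a,\ep)$, and
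\[ \rho_{L,k-1}(g)<\ep,\qquad\rho_{L,k}(g)<\|D^kf(a)\|+\ep.\]
\end{prop}

\begin{proof}
We may assume that $a=0\in L$. Call a function $f$ with $\tau_0^{k-1}f=0$ {\em good} if there are $g_i\in C^p(X,E)$, each equal to $f$ near $0$, with $\rho_{L,k-1}(g_i)\to0$ and $\sup_i\rho_{L,k}(g_i)<\infty$. The good functions form a vector space.

We first prove the conclusion for good $f$. Put $C=1+\sup_i\rho_{L,k}(g_i)$. Given an open ball $B$ about $0$, take a cylindrical $\vp$ as above. For large $i$, the function $u=\vp g_i$ equals $f$ near $0$, vanishes near $L\bs B$, and satisfies $\rho_{L,k-1}(u)<\ep$ and $\rho_{L,k}(u)\le C$. Start with a ball $B_1\subseteq B(0,\ep)\cap X$ on which $\|D^kf\|<\|D^kf(0)\|+\ep/2$. Having chosen $B_s$, let $u_s$ be a corresponding function, and choose $B_{s+1}\subseteq B_s$ on which $u_s=f$. Let $g$ be the average of $u_1,\dots,u_r$. It vanishes near $L\bs B_1$. If $x\in L\cap B_1$ and $s\le r$ is the last index with $x\in B_s$, then near $x$ we have $u_i=f$ for $i<s$ and $u_i=0$ for $s<i\le r$. Hence $\|D^kg(x)\|\le\|D^kf(0)\|+\ep/2+C/r$, and a large $r$ gives the conclusion.

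It remains to show that every $f$ is good. This is trivial if $k=0$. Suppose that for each $\delta>0$ there is $\vp_\delta\in C^p(G)$ which is $1$ near $0$ and $0$ near $L\bs B(0,\delta)$, with $\|D^j\vp_\delta\|=O(\delta^{-j})$ for $j\le k$. Then $\rho_{L,j}(\vp_\delta f)=O(\delta^{k-j})$ for $j\le k$, so $f$ is good. A bump function yields such $\vp_\delta$ by scaling. If $p=1$, choose norm one functionals with $\max_{j\le r}|x_j^*|>3\delta/4$ on $L\bs B(0,\delta)$. Let $\psi$ be a $(4/\delta)$-Lipschitz function on $(\R^r,\|\cdot\|_\infty)$ which is $1$ for $\|t\|_\infty\le\delta/4$ and $0$ for $\|t\|_\infty\ge\delta/2$. After mollifying $\psi$, take $\vp_\delta=\psi(x_1^*,\dots,x_r^*)$.

Now let $G$ have the bounded approximation property. We show by induction on $s$ that $f=x_1^*\cdots x_r^*\,S$ is good whenever $S\in\cS^s(G,E)$ and $r+s\ge k$. Take $\theta\in C_c^\infty(\R)$ with $\theta(t)=t$ near $0$, and put
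\[ f_i=x_1^*\cdots x_r^*\,(S\circ Q_i),\qquad g_i=\prod_{j=1}^r\frac{\theta(ix_j^*)}{i}\cdot(S\circ Q_i).\]
Then $g_i=f_i$ near $0$, and $\rho_{L,j}(g_i)=O(i^{j-r-s})$ for $j\le k$. If $s=0$, then $f_i=f$ and we are done. Otherwise, since $P_i$ has finite rank, $f-f_i$ is a finite sum of polynomials of the same kind with $(r+1,s-1)$ in place of $(r,s)$. So it is good. Moreover, $D^k(f-f_i)(0)$ is bounded in $i$. By the first part of the proof there are $u_i$, equal to $f-f_i$ near $0$, with $\rho_{L,k-1}(u_i)\to0$ and $\rho_{L,k}(u_i)$ bounded. The functions $g_i+u_i$ show that $f$ is good.

For general $f$, Lemma \ref{dense} gives polynomials $R_i$ with $\rho_{L,k}(f-R_i)\to0$. Since $\tau_0^{k-1}R_i\to0$, we may assume that $\tau_0^{k-1}R_i=0$. Then $R_i$ is good and $D^kR_i(0)$ is bounded. As before, choose $u_i$ equal to $R_i$ near $0$ with $\rho_{L,k-1}(u_i)\to0$ and $\rho_{L,k}(u_i)$ bounded. The functions $f-R_i+u_i$ show that $f$ is good.
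\end{proof}

\begin{prop}\label{point}
Let $\mu:C^p(X,E)\to F$ be a nonzero linear map with $\|\mu f\|\le C\rho_{L,k}(f)$, which annihilates at least one of any two disjoint functions. There is a unique $a\in L$ such that $\mu f=0$ whenever $f=0$ near $a$. If $G$ is $p$-admissible, then $\mu f=\mu(\tau_a^kf)$ for all $f$.
\end{prop}

\begin{proof}
Call a weakly open set {\em null} if $\mu$ annihilates all functions that vanish outside it. Of two disjoint weakly open sets, one is null. So at most one point of $L$ lies in no null set. Suppose that a compact set $L'\subseteq L$ is covered by null sets and that $f=0$ near $L\bs L'$. Choose cylindrical $\vp_1,\dots,\vp_r$, each vanishing outside a null set, so that near each point of $L'$ one of them is $1$. Then $\mu$ annihilates every term on the right of
\[ f=\sum_i\vp_i\prod_{j<i}(1-\vp_j)f+\prod_j(1-\vp_j)f,\]
the last one because it vanishes near $L$. As $\mu\ne0$, the choice $L'=L$ is impossible, so there is an exceptional point $a$. The choice $L'=L\bs B(a,\ep)$ shows that $a$ has the required property. It is unique because any $f$ is the sum of two functions vanishing near either of two given points. Finally, apply Proposition \ref{loc} to $f-\tau_a^kf$ and let $\ep\to0$.
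\end{proof}

\section{Degeneracy of the support map}

In this section and the next, $G$ is arbitrary. Fix a compact set $L\subseteq X$ and integers $n\ge0$ and $N\ge2n+3$. Let $\cP$ be the Banach space of polynomials from $G$ to $E$ of degree at most $N$, with the supremum norm over the unit ball.

Given $a\ne b$, let $x^*$ be a norming functional for $b-a$ and put $s(x)=x^*(x-a)/\|b-a\|$. If $f$ is $C^k$ near $b$, then
\begin{equation}\label{hermite}
Q=s^{k+1}\,\tau_b^k(s^{-k-1}f)
\end{equation}
is a polynomial of degree at most $2k+1$ with $\tau_a^kQ=0$ and $\tau_b^kQ=\tau_b^kf$.

Call $\mu\in\cL(\cP,F)$ a {\em point operator} if $\mu=\mu\tau_a^k$ for some $a\in L$ and $0\le k\le n+1$. If $\mu\ne0$, then $a$ is unique by (\ref{hermite}), and the least such $k$ is the {\em order} $\ord\mu$. We put $\ord0=-\infty$. Since $a\mapsto\tau_a^k\in\cL(\cP,\cP)$ is continuous,
\begin{equation}\label{closed}
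\text{if $\mu_i=\mu_i\tau_{a_i}^k$, $a_i\to a$ and $\mu_i\to\mu$ strongly, then $\mu=\mu\tau_a^k$.}
\end{equation}

A {\em field} is a family $\la=(\la_y)_{y\in Y}$ of point operators such that $y\mapsto\la_yP$ is continuous for each $P\in\cP$. It is locally bounded, by the uniform boundedness principle applied along convergent sequences. Its {\em support map} $h$ assigns to each point of the open set $Y_\la=\{y:\la_y\ne0\}$ the corresponding point of $L$. By (\ref{closed}) and the compactness of $L$, $h$ is continuous and $\ord\la_y$ is lower semicontinuous. The {\em coefficients} of $\la$ are given by
\[ \Phi_k(y)S=\la_y(S_{h(y)})/k!,\qquad S\in\cS^k(G,E),\]
on $Y_\la$, and are $0$ elsewhere. Thus $\la_yP=\sum_k\Phi_k(y)D^kP(h(y))$. The coefficients are strongly continuous on $Y$, and are norm continuous if $\la$ is. Define
\[ \ka(\la)=\sup\{\ord\la_y:y\in Y_\la,\ h\text{ is not constant near }y\}.\]
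So $\ka(\la)=-\infty$ exactly when $h$ is locally constant.

A field is $C^1$ if all the functions $y\mapsto\la_yP$ are. Denote their derivatives by $\la'_yP$. By uniform boundedness, $\la'_y\in\cL(\cP,\cL(H,F))$ and $\la'$ is locally bounded. Hence $\la$ is locally Lipschitz in the operator norm.

\begin{lem}\label{lip}
Let $\la$ be a $C^1$ field, $\ord\la_{y_0}=j\ge0$ and $a=h(y_0)$. Let $y\to y_0$ through points at which $\ord\la_y=j$. Then $h(y)-a=O(\|y-y_0\|)$. If $\la'_{y_0}R_a=0$ for all $R\in\cS^{j+1}(G,E)$, then $x^*(h(y)-a)=o(\|y-y_0\|)$ for all $x^*\in G^*$.
\end{lem}

\begin{proof}
Write $b=h(y)$ and $w=b-a$, and let $\partial_w$ denote the derivative in the direction $w$. For $R\in\cS^{j+1}(G,E)$ we have $\la_yR_b=\la_{y_0}R_a=0$ and $R_b=R_a-(\partial_wR)_a+O(\|R\|\|w\|^2)$ in $\cP$. Hence
\begin{equation}\label{basic}
\la_{y_0}(\partial_wR)_a=(\la_y-\la_{y_0})R_b+O(\|R\|\|w\|^2).
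\end{equation}
Fix $S\in\cS^j(G,E)$ with $\la_{y_0}S_a\ne0$. If $w\ne0$, let $e=w/\|w\|$, let $e^*$ norm $e$, and take $R(x)=\int_0^{e^*(x)}S(x-te)^j\,dt$. Then $\partial_eR=S$, and $\|R\|$ is bounded independently of $e$. So (\ref{basic}) gives $\|w\|\le C\|y-y_0\|+C\|w\|^2$. As $w\to0$, the first assertion follows.

Under the additional hypothesis, the right side of (\ref{basic}) is $o(\|y-y_0\|)$ for each fixed $R$. Given $x^*$, let $r\le j$ be the largest integer such that $\la_{y_0}((x^*)^rS)_a\ne0$ for some $S\in\cS^{j-r}(G,E)$. With this $S$, take $R=(x^*)^{r+1}S$. By the maximality of $r$, the left side of (\ref{basic}) equals $(r+1)x^*(w)\la_{y_0}((x^*)^rS)_a$.
\end{proof}

\begin{thm}\label{kappa}
Let $\la$ be a $C^1$ field of order at most $\ell\le n$ at every point. Then $\la'$ is a field, the support maps of $\la$ and $\la'$ agree on $Y_\la\cap Y_{\la'}$, and
\[ \ka(\la')=\ka(\la)+1,\qquad\ord\la'_y\le\max\{\ell,\ka(\la)+1\}\quad(y\in Y).\]
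\end{thm}

\begin{proof}
The order of $\la$ is lower semicontinuous and takes finitely many values, so it is locally constant on a dense open set. Let $y_0$ be a point of this set and $j=\ord\la_{y_0}$. If $j=-\infty$, then $\la'_{y_0}=0$. Otherwise put $a=h(y_0)$. If $\tau_a^{j+1}P=0$, then by Lemma \ref{lip}
\[ \la_yP=\la_y\tau^j_{h(y)}P=O(\|h(y)-a\|^2)=O(\|y-y_0\|^2).\]
Hence $\la'_{y_0}=\la'_{y_0}\tau_a^{j+1}$. By density, (\ref{closed}) and the compactness of $L$, $\la'$ is a field and the two support maps agree where both are defined. For an arbitrary integer $k$, consider the open sets $W_k=\{\ord\la\ge k\}$ and $W'_k=\{\ord\la'\ge k\}$. The same argument gives $W'_{k+1}\subseteq\ol{W_k}$.

Regard $h$ as a continuous map on $Y_\la\cup Y_{\la'}$, and let $U$ be the open set of points near which it is constant. If $y\in U$, differentiating $\la_z=\la_z\tau^\ell_{h(y)}$ at $z=y$ gives $\ord\la'_y\le\ell$. It therefore remains to prove, for every integer $k$, that $W_k\subseteq U$ if and only if $W'_{k+1}\subseteq U$.

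Suppose that $W'_{k+1}\subseteq U$ but $j=\ka(\la)\ge k$. Choose a ball $V\subseteq W_j$ whose center is not in $U$. On $V\bs U$ we have $\ord\la=j$ and $\ord\la'\le j$. Let $y_0\in V\bs U$ and $y\in V$. As in \cite[Proposition 22]{LW}, let $z$ be the point of $[y_0,y]\bs U$ nearest to $y$. Then $h(z)=h(y)$ and $\|z-y_0\|\le\|y-y_0\|$. Lemma \ref{lip} now shows that $D(x^*\circ h)(y_0)=0$ for all $x^*$. The same is true at points of $U$. So $h$ is constant on $V$, a contradiction.

Conversely, suppose that $W_k\subseteq U$. Let $y_0\in W'_{k+1}$ and $j=\ord\la'_{y_0}$. Let $\Phi_j$ and $\Psi_j$ be the $j$-th coefficients of $\la$ and $\la'$. Choose $S$ and $v^*\in F^*$ so that the continuous function $\psi(y)=v^*\circ(\Psi_j(y)S)\in H^*$ is nonzero at $y_0$, and put $\phi(y)=v^*(\Phi_j(y)S)$. The function $\phi$ is continuous and vanishes off $W_k$. On $W_k$ we have $D\phi=\psi$, because $h$ is locally constant there. Put $c=\|\psi(y_0)\|/2$, choose a ball $V\subseteq W'_{k+1}$ about $y_0$ on which $\|\psi-\psi(y_0)\|<c$, and let $\Gamma=\{e\in H:\psi(y_0)e>c\|e\|\}$.

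Along a segment in $V$ with direction in $\Gamma$, $\phi$ has a positive derivative wherever it is nonzero. Hence it is nondecreasing along the segment. Suppose that $y_1,y_2\in V\bs W_k$ and $y_2-y_1\in\Gamma$. Then $\phi=0$ on the nonempty open set $V\cap(y_1+\Gamma)\cap(y_2-\Gamma)$. This set meets $W_k$, since $V\subseteq\ol{W_k}$, and there $D\phi=\psi\ne0$, a contradiction. So each of our segments has at most one point outside $U$, and $h$ is constant on it. Fix $y_1\in V\cap(y_0+\Gamma)$. Then $h=h(y_1)$ on the neighborhood $V\cap(y_1-\Gamma)$ of $y_0$. Thus $y_0\in U$.
\end{proof}

\section{From polynomials to differentiable functions}

Let $\la$ be a field of order at most $n$. For $f\in C^n(X,E)$ put $\la_yf=\la_y(\tau^n_{h(y)}f)$ on $Y_\la$ and $\la_yf=0$ elsewhere. The function $\la f:y\mapsto\la_yf$ is continuous on $Y$, because $a\mapsto\tau_a^nf$ is continuous from the compact set $L$ into $\cP$.

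\begin{prop}\label{extend}
Let $\la$ be a $C^1$ field such that $\la$ and $\la'$ have order at most $n$. For every $f\in C^n(X,E)$, the function $\la f$ is $C^1$ and its derivative is $\la'f$.
\end{prop}

\begin{proof}
Let $y(t)=y_0+te$ run through a segment in $Y$. Since $\la'f$ is continuous, it suffices to show that the continuous function
\[ u(t)=\la_{y(t)}f-\int_0^t(\la'_{y(s)}f)e\,ds\]
is constant. This follows once we know that
\begin{equation}\label{dini}
\liminf_{t\downarrow t_0}\frac{\|u(t)-u(t_0)\|}{t-t_0}=0
\end{equation}
for each $t_0$. Indeed, for any $s$ and $\ep>0$, the last $t$ in an interval $[s,s']$ with $\|u(t)-u(s)\|\le\ep(t-s)$ must then be $s'$. In proving (\ref{dini}) we may take $t_0=0$.

Suppose first that $y_0\in Y_\la\cup Y_{\la'}$, and put $a=h(y_0)$. Subtracting a polynomial, we may assume that $\tau_a^nf=0$. Then $u(0)=0$ and the integral is $o(t)$. There are arbitrarily small $t>0$ such that
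\[ d:=\|h(y(t))-a\|=\max_{0\le s\le t}\|h(y(s))-a\|.\]
Let $t\to0$ through these values. If $d=0$, then $\la_{y(t)}f=0$. Otherwise define $Q$ by (\ref{hermite}) with $k=n$ and $b=h(y(t))$. For $j\le n$ we have $D^jf(b)=o(d^{n-j})$. Leibniz's rule then gives $D^jQ=o(d^{n-j})$ uniformly on the closed ball of radius $d$ about $a$. This ball contains $h(y(s))$ for $0\le s\le t$, and the coefficients of $\la'$ are locally bounded. Therefore
\[ \la_{y(t)}f=\la_{y(t)}Q-\la_{y_0}Q=\int_0^t(\la'_{y(s)}Q)e\,ds=o(t),\]
which proves (\ref{dini}).

Now suppose that $\la_{y_0}=0$ and $\la'_{y_0}=0$. Again $u(0)=0$ and the integral is $o(t)$. If $\la_{y(t)}=0$ for arbitrarily small $t>0$, then (\ref{dini}) holds. If not, the first case shows that $u$ is constant on an interval $(0,\delta)$, and hence on $[0,\delta)$.
\end{proof}

\section{Compact and weakly compact operators}

We use the same compactness criteria as \cite[\S6]{LW}. A set $V\subseteq C^q(Y,F)$ is relatively (weakly) compact if and only if $\{D^mg|_K:g\in V\}$ is so in $C(K,\cS^m(H,F))$ for every $m\in\N_q$ and every compact $K\subseteq Y$ \cite[Proposition 25]{LW}. If $Z$ is a Banach space, a bounded subset of $C(K,Z)$ is relatively weakly compact if and only if each net in it has a subnet that converges weakly at every point of $K$ to a function in $C(K,Z)$. This is Grothendieck's criterion \cite[Theorem IV.6.14]{DS}, applied in $C(K\times B_{Z^*})$.

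Now let $A$ be a continuous operator from a Banach space into $C(Y,Z)$, and put $A_yx=Ax(y)$. By the Arzel\`a--Ascoli theorem, $A$ is compact if and only if each $A_y$ is compact and $y\mapsto A_y$ is norm continuous. By Grothendieck's criterion and Goldstine's theorem, $A$ is weakly compact if and only if each $A_y$ is weakly compact and $y\mapsto A_y^{**}$ is strongly continuous.

Let $\mu$ be a field of order at most $n$, with support map $h_\mu$ and coefficients $\Psi_k$. The next two lemmas concern the following property ($*$):

\smallskip
\noindent If $(y_i)$ is a sequence in $Y_\mu$ that converges in $Y$, and the points $h_\mu(y_i)$ are distinct, then $\|\Psi_n(y_i)\|\to0$.

\begin{lem}\label{nec}
Let $G$ be $p$-admissible and $n=p<\infty$. If $f\mapsto\mu f$ is weakly compact from $C^p(X,E)$ into $C(Y,F)$, then $\mu$ has property $(*)$ and $\ka(\mu)<p$.
\end{lem}

\begin{proof}
Choose a compact $L'\supseteq L$ such that $\{\mu f:\rho_{L',p}(f)<2\}$ is relatively weakly compact. If ($*$) fails, there are $y_i\to y_0$ with distinct $b_i=h_\mu(y_i)$, and $S^i\in\cS^p(G,E)$ of norm one, such that $\|\Psi_p(y_i)S^i\|\ge c>0$. Passing to a subsequence, choose disjoint open balls $B_i$ about the points $b_i$. By Proposition \ref{loc} there are $f_i$, equal to $S^i_{b_i}/p!$ near $b_i$ and to $0$ near $L'\bs B_i$, with $\rho_{L',p}(f_i)<2$. The sums $s_r=f_1+\dots+f_r$ satisfy the same bound. Now $\mu_{y_i}s_r=\Psi_p(y_i)S^i$ for $i\le r$, and $\mu_{y_i}s_r=0$ for $i>r$. In particular $\mu_{y_0}s_r=0$. A weak cluster point $g$ of $(\mu s_r)$ therefore has $\|g(y_i)\|\ge c$ and $g(y_0)=0$, contrary to its continuity.

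If $h_\mu$ is not constant near $y_0\in Y_\mu$, there are $y_i\to y_0$ with distinct $h_\mu(y_i)$. Then ($*$) gives $\Psi_p(y_0)=0$. Hence $\ka(\mu)<p$.
\end{proof}

Fix $0<r<\operatorname{dist}(L,G\bs X)$. The union $L_1$ of all segments of length at most $r$ with endpoints in $L$ is a compact subset of $X$. Put $\U=\{f\in C^n(X,E):\rho_{L_1,n}(f)<1\}$.

\begin{lem}\label{suf}
Suppose that $\mu$ has property $(*)$ and that $P\mapsto\mu P$ is (weakly) compact from $\cP$ into $C(Y,F)$. Then $\{\mu f:f\in\U\}$ is relatively (weakly) compact in $C(Y,F)$.
\end{lem}

\begin{proof}
Let $y_i\to y_0$ in $Y$. We claim that, for some subsequence and some $a\in L$,
\begin{equation}\label{freeze}
\mu_{y_0}f=\mu_{y_0}\tau_a^nf\quad(f\in\U),\qquad\sup_{f\in\U}\|\mu_{y_i}f-\mu_{y_i}\tau_a^nf\|\to0.
\end{equation}
This is trivial if $\mu_{y_i}=0$ infinitely often. Otherwise we may assume that $b_i=h_\mu(y_i)\to a$, and that the $b_i$ are all equal or all distinct. The first identity follows from (\ref{closed}). The second assertion is trivial if $b_i=a$. In the remaining case it follows from ($*$), since Taylor's theorem gives $\|D^k(f-\tau_a^nf)(b_i)\|\le2\|b_i-a\|^{n-k}$ for $k\le n$, $f\in\U$ and $\|b_i-a\|\le r$.

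The polynomials $\tau_a^nf$, with $a\in L$ and $f\in\U$, form a bounded subset of $\cP$. In the compact case it follows that $\{\mu f:f\in\U\}$ is pointwise relatively compact, and by (\ref{freeze}) it is equicontinuous.

In the weakly compact case, let $(f_\alpha)$ be a net in $\U$. Pass to a subnet so that $\tau_a^nf_\alpha$ has a weak$^*$ limit $\sigma_a\in\cP^{**}$ for every $a\in L$. Since each $\mu_y$ is weakly compact, $\mu_yf_\alpha$ converges weakly to some $g(y)\in F$. In the situation of (\ref{freeze}), $\|g(y_i)-\mu_{y_i}^{**}\sigma_a\|\to0$ and $\mu_{y_i}^{**}\sigma_a\to\mu_{y_0}^{**}\sigma_a=g(y_0)$. So $g$ is continuous, and Grothendieck's criterion applies.
\end{proof}

Let $\ell\in\N_p$, let $Y_0\subseteq Y$ be open, and let $h:Y_0\to X$ be continuous. Let $\Phi_k:Y_0\to\cL(\cS^k(G,E),F)$, $0\le k\le\ell$, be maps with no common zero. Consider the formula
\begin{equation}\label{rep}
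Tf(y)=\begin{cases}\sum_{k=0}^\ell\Phi_k(y)D^kf(h(y)),&y\in Y_0,\\0,&y\in Y\bs Y_0.\end{cases}
\end{equation}
Its {\em moments} $M_j(y)\in\cL(\cS^j(G,E),F)$, $j\ge0$, are $0$ off $Y_0$, and on $Y_0$ they are
\[ M_j(y)S=\sum_{k\le\min\{j,\ell\}}\frac{j!}{(j-k)!}\,\Phi_k(y)\bigl(Sh(y)^{j-k}\bigr).\]
We write $D^mM_j(y)$ for the operator $S\mapsto D^m(M_j(\cdot)S)(y)$ from $\cS^j(G,E)$ into $\cS^m(H,F)$, when it exists, and similarly for $\Phi_k$. The relevant conditions are the following.
\begin{enumerate}
\item[(a)] $h(Y_0)$ is relatively compact in $X$.
\item[(b)] If $k+q\ge p$ and $\Phi_k(y)\ne0$, then $h$ is constant near $y$.
\item[(c)] $M_j(\cdot)S\in C^q(Y,F)$ for all $j$ and $S$.
\item[(d)] For all $j$ and all $m\in\N_q$, the operators $D^mM_j(y)$ are compact and depend norm continuously on $y\in Y$.
\item[(e)] For all $j$ and all $m\in\N_q$, the operators $D^mM_j(y)$ are weakly compact and their second adjoints depend strongly continuously on $y\in Y$.
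\item[(f)] If $\ell=p$ and $q<\infty$, then $\|D^q\Phi_p(y_i)\|\to0$ for every sequence $(y_i)$ in $\{\Phi_p\ne0\}$ which converges in $Y$ and has distinct images $h(y_i)$.
\end{enumerate}
The derivative in (f) exists by (b) and (c), since $p!\,\Phi_p(y)S=T(S_a)(y)$ wherever $h=a$.

\begin{thm}\label{main}
Let $0\le p,q\le\infty$ and let $G$ be $p$-admissible.
\begin{enumerate}
\item The compact separating operators from $C^p(X,E)$ into $C^q(Y,F)$ are exactly the maps {\rm(\ref{rep})} that satisfy {\rm(a), (b), (c)} and {\rm(d)}.
\item The weakly compact separating operators are exactly the maps {\rm(\ref{rep})} that satisfy {\rm(a), (b), (c), (e)} and {\rm(f)}.
\end{enumerate}
In both parts the conditions are sufficient for every Banach space $G$. For sufficiency it is enough to check the moments with $j\le2n+3$, where $n=\min\{p,\ell+q+1\}$ if $q<\infty$ and $n=\ell$ if $q=\infty$.
\end{thm}

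\begin{proof}
Let $T$ be weakly compact and separating. Choose $L$ and $n\in\N_p$ so that $T\{f:\rho_{L,n}(f)<1\}$ is relatively weakly compact, taking $n=p$ if $p<\infty$. For $m\in\N_q$ and $y\in Y$, the map $f\mapsto D^m(Tf)(y)$ is dominated by a multiple of $\rho_{L,n}$, and it annihilates one of any two disjoint functions. Put $\la_yP=TP(y)$. By Proposition \ref{point}, $\la$ and its derivatives $\la^{(m)}$, $m\in\N_q$, are fields of order at most $n$, and $D^m(Tf)=\la^{(m)}f$ for all $f$. This gives (\ref{rep}) with $\ell=n$, together with (a) and (c). Restricting $T$ to the Banach spaces $\cS^j(G,E)$ gives (e), and gives (d) if $T$ is compact.

By Theorem \ref{kappa},
\[ \ka(\la)+m=\ka(\la^{(m)})\le n,\qquad m\in\N_q.\]
If $q=\infty$, this forces $\ka(\la)=-\infty$, which is (b). If $q<\infty=p$, then (b) is vacuous. In both cases (f) is vacuous. If $p$ and $q$ are finite, apply Lemma \ref{nec} to $\mu=\la^{(q)}$. It gives $\ka(\la)+q<p$, which is (b). On $\{\Phi_p\ne0\}$ the map $h$ is locally constant, so there $\Psi_p=D^q\Phi_p$, and $h_\mu=h$ where $\mu\ne0$. Hence ($*$) gives (f).

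Conversely, let $G$ be arbitrary and assume either set of conditions for $j\le N=2n+3$, with $n$ as in the statement. Put $L=\ol{h(Y_0)}$. Then $\la_yP=TP(y)$ is a field with support map $h$ and coefficients $\Phi_k$. By (b) and the choice of $n$, $\ka(\la)+m<n$ for all $m\in\N_q$. Applying Theorem \ref{kappa} repeatedly, we find that each $\la^{(m)}$ is a field with
\begin{equation}\label{orders}
\ka(\la^{(m)})=\ka(\la)+m<n,\qquad\ord\la_y^{(m)}\le\max\{\ell,\ka(\la)+m\}\le n.
\end{equation}
By Proposition \ref{extend}, $T$ maps $C^p(X,E)$ into $C^q(Y,F)$ and $D^m(Tf)=\la^{(m)}f$. It is separating, since one of any two disjoint functions has all its derivatives zero at $h(y)$. The set $\U$ in Lemma \ref{suf} does not depend on the field. So it only remains to verify ($*$) for each $\mu=\la^{(m)}$.

Suppose that $\mu$ is norm continuous; this holds under (d), and also whenever $m<q$. If $y_i\to y_0$ as in ($*$), then $\Psi_n(y_0)=0$ because $\ka(\mu)<n$, and so $\|\Psi_n(y_i)\|\to0$. If $m=q$ and $\ell<p$, then $\ell<n$, and $\Psi_n=0$ by (\ref{orders}).

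Finally let $m=q$ and $\ell=p=n$, and put $O=\{\Phi_p\ne0\}$. On $Y\bs\ol O$, (\ref{orders}) holds with $p-1$ in place of $\ell$. Thus $\{\Psi_p\ne0\}\subseteq\ol O$. Suppose that $(y_i)$ is as in ($*$) and $\|\Psi_p(y_i)\|>c>0$. The function $\|\Psi_p\|$ is lower semicontinuous, and $h_\mu$ is constant near $y_i$ because $\ka(\mu)<p$. So we can move $y_i$ by less than $1/i$ into $O$, keeping both the inequality and the value $h_\mu(y_i)$. This contradicts (f).
\end{proof}

\noindent{\bf Remark}. Suppose that $p\le q$ and $Y_0=Y$. Then (b) says that $h$ is locally constant on $Y$, and (f) is vacuous. Locally, the $M_j$ and the $\Phi_k$ are obtained from each other by composing with fixed bounded operators and adding. Thus Theorem \ref{main} contains \cite[Theorems 26 and 27]{LW}.

\bigskip

\noindent{\bf Example}. Condition (f) cannot be dropped for any finite $p$ and $q$. Let $(u_i)$ be the unit vector basis of $\ell^2$, let $0\ne\psi\in C_c^\infty((1,2))$, and for $f\in C^p(\R,\ell^2)$ put
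\[ Tf(y)=\sum_{i\ge1}2^{-iq}\psi(2^iy)\langle f^{(p)}(1/i),u_i\rangle,\qquad y\in\R.\]
Conditions (a) and (b) are clear, (c) holds because $u_i\to0$ weakly, and (e) follows by reflexivity. But (f) fails along $y_i=2^{-i}t$ if $\psi(t)\psi^{(q)}(t)\ne0$. So $T$ is not weakly compact.

\section{Differentiability of the support map}

When $G=\R^n$, the support map is $C^q$ on a dense open set, though it need not be differentiable everywhere \cite[\S7]{LW}. In infinite dimensions the first fact persists for compact operators and fails for weakly compact ones. Like \cite[Proposition 29]{LW}, our proof solves an implicit equation for $h$.

\begin{prop}\label{reg}
Let $T$ be as in Theorem \ref{main}, and let $\Omega$ be the dense open subset of $Y_0$ on which $\max\{k:\Phi_k(y)\ne0\}$ is locally constant. If $T$ is compact, or if $\dim G<\infty$, then $h$ is $C^q$ on $\Omega$.
\end{prop}

\begin{proof}
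Let $j$ be the order of $\la$ near a given point of $\Omega$. Define $\Theta(y,b)R=\la_yR_b$ for $R\in\cS^{j+1}(G,E)$. Then $\Theta(y,h(y))=0$. The choice of $R$ in the first half of the proof of Lemma \ref{lip} shows that $A(y)=\partial_b\Theta(y,h(y))$ is bounded below. Under (d), $\Theta$ is $C^q$ in the operator norm. If $\dim G<\infty$, evaluate $\Theta$ at finitely many $R$ to obtain, locally, a $C^q$ map with the same two properties.

We show by induction on finite $q\ge1$ that these properties make a continuous $h$ of class $C^q$. Expanding $\Theta$ to first order gives $h(y+e)-h(y)=O(\|e\|)$, and then
\[ A(y)\bigl(h(y+e)-h(y)\bigr)+\partial_y\Theta(y,h(y))e=o(\|e\|).\]
So $\partial_y\Theta(y,h(y))$ maps into the closed range of $A(y)$, and $h$ is differentiable with $A(y)Dh(y)+\partial_y\Theta(y,h(y))=0$. Since $A$ is locally uniformly bounded below, $Dh$ is continuous. If $q\ge2$ and $h$ is $C^{q-1}$, the last identity is an equation of the same type for $Dh$, of class $C^{q-1}$. Hence $Dh$ is $C^{q-1}$.
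\end{proof}

If $\dim G<\infty$, the $\Phi_k$ therefore inherit (c), and (d) or (e), on $\Omega$. This recovers \cite[Theorems 32 and 33]{LW}.

\bigskip

\noindent{\bf Example}. We compose with a weakly differentiable map; compare \cite{GL}. With $\psi$ and $u_i$ as above, put $h_0(t)=\sum_i2^{-i}\psi(2^it)u_i$. This map is Lipschitz and has compact range. Its weak derivative is weakly continuous, but is not norm continuous at $0$. Let $(t_r)$ be dense in $\R$ and put $h(t)=(2^{-r}h_0(t-t_r))_r$, with values in the Hilbert space $G=\ell^2(\ell^2)$. For $Tf=f\circ h$ we have $DM_j(t)S=jS(h(t)^{j-1},h'(t))$, and $t\mapsto DM_j(t)$ is weakly continuous into $\cS^j(G,\R)^*$. By Theorem \ref{main}, $T:C^p(G)\to C^1(\R)$ is weakly compact for $p\ge2$. Yet $h$ is not $C^1$ on any interval.

\section{Arbitrary Banach spaces}

The degeneracy theorems of \cite{LW} for weakly compact operators need no hypothesis on $G$.

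\begin{cor}\label{all}
Let $G$ be any Banach space, let $p\le q$, and let $T:C^p(X,E)\to C^q(Y,F)$ be weakly compact and separating. Whenever $f\mapsto Tf(y)$ is nonzero, let $h(y)$ be the point given by Proposition \ref{point}. Then $h$ is locally constant.
\end{cor}

\begin{proof}
Let $V$ be a ball on which some $Tf$ has no zero, and let $x^*\in G^*$. The operator $\theta\mapsto T((\theta\circ x^*)f)|_V$ from $C^p(\R)$ into $C^q(V,F)$ is weakly compact and separating. Its support map is $x^*\circ h$, which is constant on $V$ by Theorem \ref{main}.
\end{proof}

The representation (\ref{rep}), however, can fail. We use the following theorem of Davie \cite{D}, \cite[Theorem 2.d.3]{LT}. There is a matrix $A=(a_{ij})_{i,j\ge1}$ with finitely many nonzero entries in each row, such that $A^2=0$, $\tr A\ne0$, and $\sum_i(\max_j|a_{ij}|)^s<\infty$ for every $s>2/3$.

After multiplying by a scalar and replacing complex entries by real $2\times2$ blocks, we may assume that $A$ is real with trace $1$. Delete the zero rows and the corresponding columns, and reorder the indices so that the row maxima decrease. Then multiply $a_{ij}$ by $\log(i+1)/\log(j+1)$. We still have $A^2=0$ and $\tr A=1$, and now
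\[ |a_{ij}|\le\frac{C_\ga\,i^{-3/2+\ga}}{\log(j+1)}\qquad\text{for every }\ga>0.\]
Let $V$ be the closed span in $c_0$ of the rows $a_i$. For the rest of the paper $G=V^*$, and $e_i\in G$ is the $i$-th coordinate functional. For $B\in\cL(G,G)$ put $\beta(B)=\sum_i\langle Be_i,a_i\rangle$. Let $(\ep_i)$ be independent symmetric random signs. Fix $0<\ga\le1/20$; constants may depend on $\ga$.

\begin{lem}\label{vectors}
For each $n\ge2$ there are finitely many $z_i\in G$ and $v_i\in V$ such that
\begin{gather*}
\sum\|z_i\|\le Cn^{-\ga},\qquad\sum\|z_i\|^2\le\frac Cn,\qquad\Bigl(\Ex\bigl\|\sum\ep_iv_i\bigr\|^2\Bigr)^{1/2}\le Cn^{5\ga},\\
\Bigl|\beta(B)-\sum\langle Bz_i,v_i\rangle\Bigr|\le Cn^{4\ga-1/2}\|B\|,\qquad B\in\cL(G,G).
\end{gather*}
\end{lem}

\begin{proof}
Put $c_i=i^{-1+2\ga}$. Then $Wu_i=a_i/c_i$ defines a bounded operator $W:\ell^2\to V$ with $\|W^*e_j\|\le C/\log(j+1)$. Let $\Pi$ be the orthogonal projection of $\ell^2$ onto the closure of $\{\sum_{i>n}c_ie_i(v)u_i:v\in V\}$, and put $w_i=-W\Pi u_i$. Since $A^2=0$, we have $\sum_ie_i(v)a_i=0$ for $v\in V$. Hence $W\Pi$ maps into $V_n=\operatorname{span}\{a_1,\dots,a_n\}$, and
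\[ \sum_{i>n}c_ie_i(v)w_i=\sum_{i\le n}e_i(v)a_i,\qquad v\in V.\]
As $W\Pi$ has rank at most $n$, $\sum\|w_i\|^2\le n\|W\|^2$. Expanding in a basis of $V_n$, we obtain
\[ \sum_{i>n}c_i\langle Be_i,w_i\rangle=\sum_{i\le n}\langle Be_i,a_i\rangle.\]
Put $z_i=n^{-5\ga}c_ie_i$ and $v_i=n^{5\ga}w_i$ for $n<i\le n^2$. The first two estimates are immediate. The last holds because
\[ \sum_{i>n}\|a_i\|+\sum_{i>n^2}c_i\|w_i\|\le Cn^{4\ga-1/2}\]
by the Cauchy--Schwarz inequality. Finally, the $j$-th coordinate of $\sum\ep_iw_i$ has variance at most $\|W^*e_j\|^2$. By Hoeffding's inequality \cite{BLM}, the probability that $\|\sum\ep_iw_i\|>t$ is at most $2\sum_j\exp(-ct^2\log^2(j+1))$. This gives the third estimate.
\end{proof}

Put $\xi_n=\sum\ep_iz_i$, $\eta_n=\sum\ep_iv_i$ and $K_n=\{\sum t_iz_i:|t_i|\le1\}$. The next lemma recovers $\beta(Dg(0))$ from values of $g$ with a very small error.

\begin{lem}\label{quad}
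For every $g\in C^2(G,G)$,
\[ \bigl|\Ex\langle g(\xi_n),\eta_n\rangle-\beta(Dg(0))\bigr|\le Cn^{5\ga-1/2}\rho_{K_n,2}(g).\]
\end{lem}

\begin{proof}
Let $t=n^{-1/2}$. Take independent pairs $(\ep_i,\ep_i')$ of symmetric signs with $\Ex\ep_i\ep_i'=t$, and put $\xi'=\sum\ep_i'z_i$. Given $\ep=(\ep_i)$, the variables $\ep_i'-t\ep_i$ are independent, with mean $0$ and variance at most $1$. Following Lindeberg's method, pass from $t\xi_n$ to $\xi'$ one coordinate at a time and apply Taylor's formula at each step. The linear terms have mean zero, so
\[ \|\Ex(g(\xi')\mid\ep)-g(t\xi_n)\|\le\tfrac12\sum\|z_i\|^2\,\rho_{K_n,2}(g).\]
Expanding $g(t\xi_n)$ about $0$, we get
\[ \|\Ex(g(\xi')\mid\ep)-g(0)-tDg(0)\xi_n\|\le Cn^{-1}\rho_{K_n,2}(g).\]
Pair this with $\eta_n$ and take expectations. Since $\Ex(\ep_i\mid\ep')=t\ep_i'$, we have $\Ex\langle g(\xi'),\eta_n\rangle=t\,\Ex\langle g(\xi_n),\eta_n\rangle$. Also $\Ex\eta_n=0$ and $\Ex\langle Dg(0)\xi_n,\eta_n\rangle=\sum\langle Dg(0)z_i,v_i\rangle$. Divide by $t$ and use Lemma \ref{vectors}.
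\end{proof}

\begin{thm}\label{counter}
There is a separable Banach space $G$ with the following property. For each $2\le p\le\infty$ there are a Banach space $E$ and a continuous linear functional $\Lambda$ on $C^p(G,E)$ which annihilates one of any two disjoint functions, but which is not of the form $f\mapsto\sum_{k\le\ell}\Phi_kD^kf(a)$ with $a\in G$ and $\ell\in\N_p$. Consequently, for all $q$, $Y$ and $F\ne\{0\}$, there is a compact separating operator from $C^p(G,E)$ into $C^q(Y,F)$ which is not of the form {\rm(\ref{rep})}.
\end{thm}

\begin{proof}
Take $G=V^*$, a quotient of $\ell^1$. Fix $r\ge1$, put $\ga=1/(20r)$, and let $E_r$ be the space of bounded $r$-linear forms on $V$. Let $n$ run through the powers of $2$ beyond some $n_0$. The union of the corresponding $K_n$ is compact. So is the sum $L_r$ of $r$ copies of this union, and $L_r\subseteq B(0,1/r)$ if $n_0$ is large. With independent copies $(\xi_n^j,\eta_n^j)$ of $(\xi_n,\eta_n)$, define
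\[ \Lambda_{r,n}f=\Ex\,f(\xi_n^1+\dots+\xi_n^r)(\eta_n^1,\dots,\eta_n^r),\qquad f\in C^2(G,E_r).\]
When all copies but one are fixed, we are left with a map from $G$ into $V^*=G$, to which Lemma \ref{quad} applies. Replacing $n$ by $2n$ in one copy at a time gives
\[ |\Lambda_{r,2n}f-\Lambda_{r,n}f|\le Cn^{5r\ga-1/2}\rho_{L_r,2}(f)=Cn^{-1/4}\rho_{L_r,2}(f).\]
Hence $\Lambda_rf=\lim_n\Lambda_{r,n}f$ exists and $|\Lambda_rf|\le C_r\rho_{L_r,2}(f)$. It depends only on the germ of $f$ at $0$, because $\|\xi_n\|\le Cn^{-\ga}$.

If $f$ is $C^\infty$, we may instead replace the $r$ expectations, one at a time, by $g\mapsto\beta(Dg(0))$. Each replacement already made costs one derivative and a factor $\sum\|a_i\|$, so the total error is at most $Cn^{-1/4}\rho_{L_r,r+1}(f)$. Thus
\begin{equation}\label{high}
\Lambda_rf=\sum_{i_1,\dots,i_r}D^rf(0)(e_{i_1},\dots,e_{i_r})(a_{i_1},\dots,a_{i_r}).
\end{equation}
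Consider the $r$-homogeneous polynomial $f_r(x)(v_1,\dots,v_r)=\prod_j\langle x,v_j\rangle$. By (\ref{high}), $\Lambda_rf_r$ is the sum, over all permutations of $r$ letters, of the products of $\tr A^{|c|}$ over their cycles $c$. Only the identity contributes, so $\Lambda_rf_r=1$.

Next, suppose that $f\in C^2(G,E_r)$ and $\Lambda_rf\ne0$. Put $Z_n=\|f(\xi_n^1+\dots+\xi_n^r)\|$. By the Cauchy--Schwarz inequality, $|\Lambda_{r,n}f|\le Cn^{1/4}(\Ex Z_n^2)^{1/2}$. So $\Ex Z_n^2\ge cn^{-1/2}$ for large $n$. Changing the $i$-th sign in one copy changes $Z_n$ by at most $2\|z_i\|\rho_{L_r,1}(f)$. The Efron--Stein inequality \cite{BLM} therefore gives $\operatorname{Var}Z_n=O(1/n)$, and
\[ \mathbb P(Z_n=0)\le\frac{\operatorname{Var}Z_n}{\Ex Z_n^2}\to0.\]
Consequently, two functions not annihilated by $\Lambda_r$ are both nonzero at some point.

If $p<\infty$, take $E=E_{p+1}$ and $\Lambda=\Lambda_{p+1}$. If $p=\infty$, let $E$ be the $\ell^\infty$-sum of the $E_r$, with coordinate maps $\pi_r$, and put
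\[ \Lambda f=\sum_r2^{-r}C_r^{-1}\Lambda_r(\pi_r\circ f).\]
This functional is dominated by $\rho_{L,2}$ for the compact set $L=\bigcup_rL_r$. By (\ref{high}) it annihilates functions whose derivatives at $0$ all vanish, and hence one of any two disjoint functions.

In both cases $\Lambda$ depends only on the germ at $0$, and for each $\ell\in\N_p$ there is $f$ with $\tau_0^\ell f=0$ and $\Lambda f\ne0$. This excludes a representation with $a=0$. To exclude $a\ne0$, multiply $f$ by a cylindrical function which is $1$ near $0$ and $0$ near $a$. For the last assertion, take $Tf(y)=(\Lambda f)v$ with $0\ne v\in F$.
\end{proof}

\end{document}
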